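\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\sih[1]{\hat\Sigma^b_{#1}}
\newcommand\pih[1]{\hat\Pi^b_{#1}}
\newcommand\btc{\mathit{BTC}^0}
\newcommand\indr{\text-\mathit{IND}^R}
\newcommand\pindr{\text-\mathit{PIND}^R}
\newcommand\ppindr{\text-\mathit{(P)IND}^R}
\newcommand\indf{\text-\mathit{IND}^-}
\newcommand\pindf{\text-\mathit{PIND}^-}
\newcommand\ppindf{\text-\mathit{(P)IND}^-}
\newcommand\Min{\mathit{MIN}}
\newcommand\Lmin{\mathit{LMIN}}
\newcommand\LLmin{\mathit{(L)MIN}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Desc{\mathrm{Desc}}
\newcommand\cen{\mathrm{cen}}
\newcommand\TIME{\mathrm{TIME}}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\stm{\mathbb N}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
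\newtheorem{Cl}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{The limits of conservation for bounded induction rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that over a $\forall\sih i$-axiomatized theory, $T^i_2$ and $S^i_2$ are $\forall\pih i$-conservative over the corresponding $\pih i$ induction rules, and he asked whether this extends to $\forall\exists\sih i$-axiomatized theories. We prove that it does when the unbounded axioms are monotone. Without this restriction, we prove that unnested applications of the $\sih i$ induction rules are still conservative, and that $k$ nested applications of $\sih i\indr$ correspond to $k$-fold parameter-free minimization. We then show that this hierarchy is strict. Thus the answer to the question is negative, and conservation fails already for two nested applications. The separations are unconditional for the relativized theories; for the unrelativized theories they use an exponential-time hardness assumption.
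\end{abstract}

\section{Introduction}

Induction without parameters, and induction as a rule of inference, often have the same simple consequences as the usual induction scheme. For fragments of Peano arithmetic, this was studied by Kaye, Paris, and Dimitracopoulos~\cite{kpd}, among others. For Buss's theories $S^i_2$ and $T^i_2$, Cord\'on-Franco, Fern\'andez-Margarit, and Lara-Mart\'\i n~\cite{cffmlm} proved conservation over the $\sih i$ rules in the presence of arbitrary additional $\forall\exists\sih{i+1}$ axioms.

The weaker $\pih i$ rules were analysed by Je\v r\'abek~\cite{ej}. His main conservation theorem \cite[Thm.~5.9]{ej} shows that $T+T^i_2$ and $T+S^i_2$ are $\forall\pih i$-conservative over $T+\pih i\indr$ and $T+\pih i\pindr$, respectively, if $T$ is $\forall\sih i$-axiomatized. The proof first obtains, for any $T\subseteq\forall\exists\sih i$, a derivation from a $k$-fold iterated minimization principle. It then uses bounds on the existential quantifiers of $T$ to reduce $k$ to~$1$. Question~5.19 of~\cite{ej} asks if these bounds can be dispensed with, or equivalently, if $T^i_2$ and $S^i_2$ are $\exists\forall\pih i$-conservative over parameter-free $\pih i$ induction and polynomial induction, respectively. The analogous iterated schemes in strong arithmetic~\cite{kaye,kpd} do not collapse to their first level.

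We determine how far the theorem extends. Let $i\ge1$ and $T\subseteq\forall\exists\sih i$.
\begin{itemize}
\item The theorem holds in full if the unbounded axioms of $T$ are monotone, as the usual growth axioms are (Theorem~\ref{thm:mono}).
\item For every $T$, one application of $\sih i\ppindr$ is $\forall\pih i$-conservative over $T+\pih i\ppindr$. More generally, $k$ nested applications of $\sih i\indr$ are conservative over $k$-fold minimization, and no weaker scheme works for all~$T$ (Theorem~\ref{thm:cons}).
\item Two applications need not be conservative, even for a finite set $T$ of true sentences. In fact, each level of iterated minimization is strictly stronger than the previous one. This is unconditional for the relativized theories (Theorem~\ref{thm:rel}). For the unrelativized theories it holds if, at sufficiently many exponential time scales, $\Sigma_i$-time cannot be complemented much faster than by exhaustive search, even on infinitely many input lengths (Theorem~\ref{thm:sep}).
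\end{itemize}
An unconditional negative answer for the unrelativized theories would separate $S^i_2$ from the base theory, which is a major open problem. Our assumption is stronger than those under which schemes with parameters are usually separated; see Je\v zil and Tsintsilidas~\cite{jt} for recent results of that kind. The difficulty is that the schemes we separate all follow from true $\forall\pih i$ sentences. We therefore need hardness at one particular nonstandard definable place in a model, not just somewhere.

Our conservation arguments use existentially closed models, following Avigad~\cite{avi} and~\cite{cffmlm}. Induction restricted to iteratively definable elements was used for strong fragments by Cord\'on-Franco and Lara-Mart\'\i n~\cite{cflm}. The separation combines these tools with the census technique of complexity theory~\cite{his}: we encode the census of a hard language in the order of magnitude of a number, so that no definable element of lower level can have that order of magnitude.

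Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:min} introduces the minimization schemes and a model construction. Conservation results are proved in Section~\ref{sec:cons}. Section~\ref{sec:sep} contains the separations and two results explaining the form of our assumption. Section~\ref{sec:concl} lists what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

We follow~\cite{ej}. All theories extend $\btc$, the universal theory with symbols for the $\mathrm{TC}^0$ functions. The classes $\sih i$ and $\pih i$ consist of strict $\Sigma^b_i$ and $\Pi^b_i$ formulas, and prefixes $\forall,\exists$ denote blocks of unbounded quantifiers. We identify $\btc$-equivalent formulas, and \emph{we fix $i\ge1$ throughout}. In particular, $\exists\sih i=\exists\pih{i-1}$ and $\forall\pih i=\forall\sih{i-1}$. We write $\Gamma(P)$ for $\Gamma$-formulas with parameters from~$P$. The tupling function $\p{\dots}$ is increasing in each argument. A theory $T'$ is $\Gamma$-conservative over $T$ if all $\Gamma$-sentences provable in $T'$ are provable in~$T$.

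The rule $\Gamma\indr$ infers $\forall x,z\,\varphi(x,z)$, where $\varphi\in\Gamma$, from the universal closures of $\varphi(0,z)$ and $\varphi(x,z)\to\varphi(x+1,z)$. In $\Gamma\pindr$, the second premise is $\varphi(\lfloor x/2\rfloor,z)\to\varphi(x,z)$. The corresponding parameter-free axiom schemes are $\Gamma\indf$ and $\Gamma\pindf$. For a rule $R$, the theory $[T,R]$ extends $T$ by the conclusions of all instances of $R$ whose premises are provable in~$T$. We put $[T,R]_0=T$, $[T,R]_{k+1}=[[T,R]_k,R]$, and $T+R=\bigcup_k[T,R]_k$. In statements about $\mathit{(P)IND}$, the formula $x\prec y$ means $x<y$ in the case of $\mathit{IND}$, and $|x|<|y|$ in the case of $\mathit{PIND}$.

We use the following results.

\begin{Thm}[Je\v r\'abek \cite{ej}]\label{thm:ej}
Let $\Gamma$ be $\sih i$ or $\pih i$.
\begin{enumerate}
\item \textup{(Thms.~5.9, 5.10)} If $T\subseteq\forall\sih i$, then $T+S^{i+1}_2$ is $\forall\Gamma$-conservative over $[T,\Gamma\indr]$, and $T+S^i_2$ is $\forall\Gamma$-conservative over $[T,\Gamma\pindr]$.
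\item \textup{(Cor.~3.4, Thm.~5.22)} For every $T$, the theory $T+\pih i\ppindf$ is a $\forall\pih i$-conservative extension of $T+\pih i\ppindr$.
\item \textup{(Prop.~4.2)} $\pih i\ppindf$ is equivalent to the existence of $\prec$-minimal elements in all nonempty sets that are $\sih i$-definable without parameters. With parameters, this principle axiomatizes $T^i_2$ (respectively, $S^i_2$).
\item \textup{(Thm.~3.5)} For every $T$, we have $[T,\Gamma\pindr]\subseteq[T,\Gamma\indr]$.
\end{enumerate}
\end{Thm}

Put $e_0(x)=x$ and $e_{c+1}(x)=2^{e_c(x)}$. For $c,d,x\ge1$, we have $e_c(x)^d\le e_c(dx)$ and $e_{c+1}(x)^2\le e_{c+1}(x+1)$. Languages are sets of numbers written in binary. The classes $\Sigma_i\TIME(t)$ and $\Pi_i\TIME(t)$ are defined by alternating machines with $i$ blocks and running time $O(t)$. A language is in $\text{io-}\mathcal C$ if, for some $L'\in\mathcal C$ and infinitely many $n$, it agrees with $L'$ on all inputs of length~$n$. Every $\Sigma^P_i$ relation is $\sih i$-definable in~$\stm$.

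\section{Iterated minimization}\label{sec:min}

\begin{Def}
A \emph{$k$-chain} is a sequence of $\sih i$ formulas $\theta_j(x_0,\dots,x_j)$, $j<k$, with no other free variables. For $j\le k$, put
\[\Theta_j=\bigwedge_{l<j}\theta_l(x_0,\dots,x_l),\qquad
\Delta_j=\bigvee_{l<j}\exists z\prec x_l\,\theta_l(x_0,\dots,x_{l-1},z).\]
A tuple $x_0,\dots,x_{j-1}$ is \emph{minimal} if it satisfies $\Theta_j\land\neg\Delta_j$. Consider the sentences
\[\Ext_j:\ \forall\vec x\,(\Theta_j\to\exists x_j\,\theta_j),\qquad\qquad
\Desc_j:\ \forall\vec x\,(\Theta_j\to\Delta_j).\]
The scheme $\Min_k$ consists of the sentences $\bigwedge_{j<k}\Ext_j\to\neg\Desc_k$ for all $k$-chains, with $\prec$ read as~$<$. The scheme $\Lmin_k$ is the same with $\prec$ comparing lengths.
\end{Def}

Both schemes increase with $k$, they are trivial for $k=0$, and $\Min_k\vdash\Lmin_k$. By Theorem~\ref{thm:ej}(iii), $\LLmin_1$ is equivalent to $\pih i\ppindf$, and we have $T^i_2\vdash\Min_k$ and $S^i_2\vdash\Lmin_k$. As $\Ext_j\in\forall\exists\sih i$ and $\Desc_j\in\forall\sih i$, all instances are $\exists\forall\pih i$ sentences.

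The $k$-fold scheme in \cite[Rem.~5.18]{ej} follows from ours: it has $\theta_j\in\pih{i-1}$, and it omits the condition $\Theta_j$ from $\Ext_j$. Hence, by that remark, $\bigcup_k\Min_k$ and $\bigcup_k\Lmin_k$ axiomatize the $\exists\forall\pih i$-fragments of $T^i_2$ and $S^i_2$.

\begin{Lem}\label{lem:rule}
Fix a $k$-chain with $k\ge1$, and let $T=\{\Ext_j:0<j<k\}+\Desc_k$. Then $[T,\sih i\ppindr]_k\vdash\forall x_0\,\neg\theta_0(x_0)$.
\end{Lem}
\begin{proof}
By minimizing $x_j$, we see that in $T^i_2$ (respectively, $S^i_2$), $\Desc_{j+1}$ implies the $\forall\sih i$ sentence $\forall\vec x\,(\Theta_{j+1}\to\Delta_j)$. By Theorem~\ref{thm:ej}(i), this sentence is in $[\Desc_{j+1},\sih i\ppindr]$. For $j>0$, it implies $\Desc_j$ in the presence of $\Ext_j$. For $j=0$, it is $\forall x_0\,\neg\theta_0(x_0)$.
\end{proof}

For $M\vDash\btc$, let $D_0(M)=\varnothing$, and let $D_{t+1}(M)$ consist of those elements that are least in some $\sih i(D_t(M))$-definable subset of~$M$. Clearly $D_t(M)\subseteq D_{t+1}(M)$.

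\begin{Lem}\label{lem:least}
If $M\vDash\Min_{k+1}$, then every nonempty $\sih i(D_k(M))$-definable subset of $M$ has a least element.
\end{Lem}
\begin{proof}
Here $\prec$ is $<$, so a chain has at most one minimal tuple of each length. By induction on $t$, any finitely many elements of $D_t(M)$ are values of terms at the minimal $t$-tuple of some $t$-chain. Indeed, if $b_1,\dots,b_r$ are the least solutions of $\sih i$ formulas $\eta_l(\vec a,y)$, then $\p{b_1,\dots,b_r}$ is the least $\p{y_1,\dots,y_r}$ such that $\bigwedge_l\eta_l(\vec a,y_l)$.

The given set is thus defined by $\theta_k(\vec a,y)$, where $\theta_0,\dots,\theta_k$ is a chain and $\vec a=a_0,\dots,a_{k-1}$ is minimal. Consider the chain $\theta'_j=\theta_j\lor\Delta_j$. If $x_0,\dots,x_{j-1}$ satisfies $\theta'_0,\dots,\theta'_{j-1}$, then either it satisfies $\Delta_j$, or it is an initial segment of~$\vec a$. In both cases $\exists x_j\,\theta'_j$ holds. Hence $\Min_{k+1}$ gives a minimal $(k+1)$-tuple for the new chain. Since $\theta'_j(a_0,\dots,a_{j-1},y)$ is equivalent to $\theta_j(a_0,\dots,a_{j-1},y)$, this tuple starts with $\vec a$, and its last entry is the required element.
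\end{proof}

All our models come from the next lemma, a form of the classical construction of the Kaiser hull (see \cite[Ch.~8]{hodges} for existentially closed models). Let $P\subseteq M\vDash\btc$ and $\eta(x_1,\dots,x_r)\in\exists\sih i(P)$. We call $\forall\vec x\,\eta$ \emph{dense over $P$} if every nonempty $\exists\sih i(P)$-definable subset of $M^r$ contains a solution of~$\eta$. Every $\forall\exists\sih i(P)$ sentence true in $M$ is dense.

\begin{Lem}\label{lem:dense}
Let $P\subseteq M\vDash\btc$. There is a structure $K$, with constants for $P$, satisfying all sentences that are dense over~$P$. If $M\vDash\Min_k$ and $P\supseteq D_k(M)$, then $K\vDash\Min_k$.
\end{Lem}
\begin{proof}
Expand $M$ by constants for $P$ and by relation symbols for all subformulas of $\pih{i-1}$ formulas. The existential formulas of this language express exactly the $\exists\sih i(P)$ properties. Let $V$ be the universal theory of the expansion, and $K$ an existentially closed model of~$V$.

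Suppose that $\forall\vec x\,\eta$ is dense, with $\eta$ written as an existential formula, and let $\vec a\in K$. If an open formula $\delta(\vec a,\vec u)$ holds in $K$, then $\delta$ is satisfiable in $M$, because $K\vDash V$. By density, so is $\delta(\vec x,\vec y)\land\eta(\vec x)$. By compactness, $K$ has an extension satisfying $V+\eta(\vec a)$, whence $K\vDash\eta(\vec a)$. This applies in particular to the recursive defining conditions of the new relation symbols, which are $\forall\exists$ sentences true in~$M$. So these symbols have their intended meaning in $K$, and the first assertion follows.

Consequently, $K$ and $M$ satisfy the same $\exists\sih i(P)$ sentences. For the second assertion, take a $k$-chain such that $K\vDash\bigwedge_{j<k}\Ext_j$. Suppose that $j<k$, and that $\vec a=a_0,\dots,a_{j-1}\in D_j(M)$ is minimal in~$K$. Then $\exists y\,\theta_j(\vec a,y)$ holds in $K$, hence in~$M$. By Lemma~\ref{lem:least}, there is a least such $y=a_j$ in $M$, and $a_j\in D_{j+1}(M)\subseteq P$. The sentences $\theta_j(\vec a,a_j)$ and $\neg\exists z<a_j\,\theta_j(\vec a,z)$ transfer to~$K$. After $k$ steps we have a minimal $k$-tuple in~$K$.
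\end{proof}

\section{Conservation}\label{sec:cons}

We first extend \cite[Thm.~5.9]{ej} with its conclusion unchanged. Call a theory $T$ \emph{monotone} if it is axiomatized by $\forall\sih i$ sentences together with sentences $\forall x\,\exists y\,\beta(x,y)$, where $\beta\in\sih i$ and
\begin{equation}\label{eq:mono}
T\vdash\beta(x,y)\land x'\le x\to\exists y'\le y\,\beta(x',y').
\end{equation}
For example, the growth axioms $\Omega_n$ have this form.

\begin{Thm}\label{thm:mono}
If $T$ is monotone, then $T+S^{i+1}_2$ is $\forall\pih i$-conservative over $[T,\pih i\indr]$, and $T+S^i_2$ is $\forall\pih i$-conservative over $[T,\pih i\pindr]$.
\end{Thm}
\begin{proof}
Let $V$ be $S^{i+1}_2$ or $S^i_2$, and let $T+V\vdash\forall x\,\varphi(x)$ with $\varphi\in\pih i$. The $\forall\sih i$-fragment $T_0$ of $T$ contains the sentences~\eqref{eq:mono}. Let $\beta_0,\beta_1,\dots$ list the formulas $\beta$ and the formula $y=y$, each infinitely often. Let $\gamma_n(x,y)$ be the $\sih i$ formula $y\ge x\#x\land\exists z\le y\,\beta_n(x,z)$.

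Suppose that $T_0+V+\neg\varphi(c_0)+\{\gamma_n(c_n,c_{n+1}):n\in\omega\}$ has a model. The cut determined by the $c_n$ is closed under terms, so it satisfies $T_0+V+\neg\varphi(c_0)$. By~\eqref{eq:mono} it also satisfies $T$, a contradiction. Thus for some~$r$,
\[T_0+V\vdash\forall x_0,\dots,x_r\,\Bigl(\bigwedge_{n<r}\gamma_n(x_n,x_{n+1})\to\varphi(x_0)\Bigr).\]
This sentence is $\forall\pih i$, so it is in $[T_0,\pih i\ppindr]$ by Theorem~\ref{thm:ej}(i). Finally, $T$ proves that suitable $x_1,\dots,x_r$ exist for every~$x_0$.
\end{proof}

For general $\forall\exists\sih i$ theories, conservation depends on the nesting depth.

\begin{Thm}\label{thm:cons}
Let $T$ be any $\forall\exists\sih i$-axiomatized theory.
\begin{enumerate}
\item $[T,\sih i\ppindr]$ is $\exists\forall\pih i$-conservative over $T+\pih i\ppindf$, and $\forall\pih i$-conservative over $T+\pih i\ppindr$.
\item For every $k$, $[T,\sih i\indr]_k$ is $\exists\forall\pih i$-conservative over $T+\Min_k$.
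\end{enumerate}
Moreover, $\Min_k$ is the weakest theory for which \textup{(ii)} holds for all such~$T$.
\end{Thm}
\begin{proof}
Let $M\vDash T$ and $P\subseteq M$, and assume that all nonempty $\sih i(P)$-definable sets have $\prec$-minimal elements. We claim that if the premises of $\sih i\ppindr$ for $\varphi(x,z)$ hold in $M$, then the conclusion is dense over~$P$.

Let $\exists w\,\xi(x,z,w)$ define a nonempty set, where $\xi\in\sih i(P)$. In the case of $\mathit{IND}$, consider the $\sih i(P)$-definable set
\[\{\p{x,z,w,d}:\xi(x,z,w)\land d\le x\land\varphi(x-d,z)\}.\]
It is nonempty, as we may take $d=x$. Its least element has $d=0$, since otherwise the induction step lets us decrease~$d$. Thus $\xi(x,z,w)\land\varphi(x,z)$ is satisfiable. In the case of $\mathit{PIND}$, argue in the same way with a length-minimal element of
\[\{(2\p{x,z,w}+1)2^d:\xi(x,z,w)\land d\le|x|\land\varphi(\lfloor x/2^d\rfloor,z)\}.\]
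This proves the claim. Hence the model $K$ of Lemma~\ref{lem:dense} satisfies $[T,\sih i\ppindr]$, as well as all $\forall\exists\sih i$ sentences true in~$M$.

(i): If $M\vDash T+\pih i\ppindf$, we may take $P=\varnothing$. This gives the first assertion, and the second follows by Theorem~\ref{thm:ej}(ii).

(ii): If $M\vDash T+\Min_{k+1}$, we may take $P=D_k(M)$ by Lemma~\ref{lem:least}. Then $K\vDash[T,\sih i\indr]+\Min_k$. Since $[T,\sih i\indr]$ is again $\forall\exists\sih i$-axiomatized, the result follows by induction on~$k$.

Finally, let $\sigma$ be an instance of $\Min_k$, and $T=\neg\sigma$. Then $[T,\sih i\indr]_k$ is inconsistent by Lemma~\ref{lem:rule}. So any theory that can replace $\Min_k$ in (ii) proves~$\sigma$.
\end{proof}

\section{Separations}\label{sec:sep}

We now show that the nesting depths in Theorem~\ref{thm:cons} cannot be increased. Exhaustive search decides any language from $\Sigma_i\TIME(e_c(O(n)))$ in deterministic time $e_{c+1}(O(n))$. Our hypothesis is that complementation cannot be done much faster.

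\begin{Def}
For $c\ge1$, let $H(i,c)$ be the statement
\[\Sigma_i\TIME\bigl(e_c(O(n))\bigr)\nsubseteq\text{io-}\Pi_i\TIME\bigl(e_{c+1}(n)\bigr).\]
\end{Def}
For example, $H(1,1)$ says that $\mathrm{NE}\nsubseteq\text{io-}\mathrm{coNTIME}(2^{2^n})$.

\subsection{Unrelativized separations}\label{sec:unrel}

\begin{Thm}\label{thm:sep}
Let $k\ge0$, and assume $H(i,c)$ for $k+1$ values of $c$, no two of them consecutive. Let $S$ be an r.e.\ set of true $\forall\sih i$ sentences. Then
\[S+\Min_k\nvdash\Lmin_{k+1}.\]
Moreover, there are a finite set $T$ of true $\forall\exists\sih i$ sentences and a $\forall\sih0$ sentence $\gamma$ such that
\[[T,\sih i\pindr]_{k+1}\vdash\gamma,\qquad S+T+\Min_k\nvdash\gamma.\]
\end{Thm}

We first turn the hypothesis into an r.e.\ list of true sentences.

\begin{Lem}\label{lem:hard}
Let $L$ witness $H(i,c)$. Given a bounded formula $\rho(\vec p)$ and a $\sih i$ formula $\psi(v,n,b,\vec p)$, we can compute a number $d$ for which the following sentence is true: for all $n\ge1$ and $\vec p\le e_{c+1}(n)$, if $\vec p$ is the only solution of $\rho$, then
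\[\exists v<2^{dn}\,\bigl(v\in L\leftrightarrow\psi(v,n,e_{c+1}(n^2),\vec p)\bigr).\]
\end{Lem}
\begin{proof}
Code pairs $(\rho,\psi)$ by numbers with arbitrary padding. Consider the following single $\Sigma_i$ machine. On input $v$ of length $\ell=2^j(2n+1)$, it decodes $j$ as $(\rho,\psi)$, finds a solution $\vec p\le e_{c+1}(n)$ of $\rho$ by deterministic exhaustive search, and evaluates $\psi(v,n,e_{c+1}(n^2),\vec p)$. It rejects if there is no solution, and it is stopped after $e_{c+1}(\ell)$ steps. The complement of its language is in $\Pi_i\TIME(e_{c+1}(\ell))$. By the choice of $L$, there is thus $\ell_0$ such that at every length $\ell\ge\ell_0$, some $v$ satisfies: $v\in L$ iff $v$ is accepted.

From $(\rho,\psi)$ we can compute $d'$ such that for all $n\ge1$, the search takes at most $2^{e_c(n)^{d'}}\le e_{c+1}(d'n)$ steps, and the rest of the computation takes at most $e_c(d'\ell^2)$ steps. Hence we can compute a code $j\ge\ell_0$ of $(\rho,\psi)$ so large that the time limit is not reached for any $n\ge1$. Put $d=3\cdot2^j$.
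\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $L_t$ witness $H(i,c_t)$ for $t\le k$, where $g_t=c_t-c_{t+1}\ge2$ for $t<k$. Fix $C\ge1$ such that $L_t\in\Sigma_i\TIME(e_{c_t}(Cn))$ for all~$t$. Write
\[E_t=e_{c_t+1},\qquad\cen_t(\ell)=\#\{v<2^\ell:v\in L_t\},\qquad f_t(m,n,s)=e_{g_t}(m^2n)\,2^{ms}.\]
Notice that $E_t=E_{t+1}\circ e_{g_t}$.

\medskip\noindent\emph{The formulas.}
Let $\kappa_t(\ell,s,v,b)$ say that $b\ge E_t(C\ell)$, and that $L_t\smallsetminus\{v\}$ has at least $s$ elements below~$2^\ell$. Let $R_t(m,s,x_0,\dots,x_t)$ say that $m\ge1$, and that there are $s_0,\dots,s_t$ with $s_t=s$ such that, putting
\begin{equation}\label{eq:n}
n_0=2^m,\qquad n_{j+1}=f_j(m,n_j,s_j),
\end{equation}
we have for all $j\le t$
\begin{equation}\label{eq:x}
s_j\le\cen_j(mn_j),\qquad|x_j|=2e_{c_j}(Cmn_j)-s_j.
\end{equation}
The numbers $s_j$ are determined by $m$ and $\vec x$, and \eqref{eq:x} implies $s_j\le2^{mn_j}\le e_{c_j}(Cmn_j)\le|x_j|$. It follows that $\kappa_t$ and $R_t$ are $\Sigma^P_i$ relations. Fix $\sih i$ definitions of them, and of the polynomial-time relations $y\le E_k(x)$ and $y\le E_{t+1}(f_t(m,n,s))$.

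Let $U$ consist of $\btc$ with full induction, the set $S$, the sentences asserting that these finitely many definitions are correct, and the sentences from Lemma~\ref{lem:hard} for $L_0,\dots,L_k$. This is a true r.e.\ theory. By G\"odel's theorem, there is a $\Delta_0$ formula $\pi(r)$ in the language of ordered semirings such that $\forall r\,\neg\pi(r)$ is true and unprovable in~$U$. Let $\mu(m)$ say that $m=2^r$ for the least $r$ satisfying~$\pi$. This is a sharply bounded formula. Let $\gamma$ be $\forall m\,\neg\mu(m)$, and define a $(k+1)$-chain by
\[\theta_t(x_0,\dots,x_t)\equiv\exists m,s\le x_t\,\bigl(\mu(m)\land R_t(m,s,x_0,\dots,x_t)\bigr).\]
For this chain, $\prec$ compares lengths. Put
\[T=\{\forall m\,(\mu(m)\to\exists x_0\,\theta_0(x_0)),\ \Ext_1,\dots,\Ext_k,\ \Desc_{k+1}\}.\]
These sentences are true, because $\mu$ and $\theta_0$ have no solutions in~$\stm$. By Lemma~\ref{lem:rule}, $[T,\sih i\pindr]_{k+1}\vdash\gamma$. As $T+\neg\gamma$ refutes an instance of $\Lmin_{k+1}$, it remains to find a model of $S+T+\neg\gamma+\Min_k$.

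\medskip\noindent\emph{The cut.}
Let $N\vDash U+\neg\gamma$. The formula $\mu$ has a unique solution $m$ in $N$, and $m$ is nonstandard. From now on, $n_t$ and $s_t$ denote the elements of $N$ given by \eqref{eq:n} and $s_t=\cen_t(mn_t)$. Put
\[a_t=E_t(n_t),\qquad b_t=E_t(2^mn_t).\]
Since $n_t\ge2^m$, we have $b_t\le E_t(n_t^2)$. For $t<k$,
\begin{equation}\label{eq:window}
a_{t+1}=E_{t+1}(f_t(m,n_t,s_t)),\qquad b_{t+1}=E_{t+1}(f_t(m,n_t,s_t+1)).
\end{equation}
From $s_t\le2^{mn_t}$ we get $m(s_t+1)\le2^{m^2n_t}$. As $g_t\ge2$, this implies
\[f_t(m,n_t,s_t+1)\le e_{g_t}(m^2n_t)^2\le e_{g_t}(2^mn_t).\]
Therefore the intervals $[a_t,b_t]$ are nested:
\begin{equation}\label{eq:nest}
a_t\le E_t(m^2n_t)\le a_{t+1}<b_{t+1}\le b_t.
\end{equation}
Let
\[J=\{x\in N:x\le E_k(dmn_k)\text{ for some }d\in\omega\}.\]
This cut contains $a_k$, lies below $b_k$, and is closed under terms. Bounded formulas are absolute between $J$ and $N$, so $J\vDash T^i_2+S+\neg\gamma$.

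Suppose that $N\vDash\theta_t(x_0,\dots,x_t)$, with associated numbers $s'_j,n'_j$. Since $\cen_j$ and $f_j$ are nondecreasing, induction on $j$ gives $n'_j\le n_j$ and $s'_j\le s_j$. Hence $x_j\le E_j(2Cmn_j)$, and by~\eqref{eq:nest}, all $x_j$ are in~$J$. In $N$, each $\Ext_t$ holds, as we may choose $s'_t=0$. Thus $J\vDash\Ext_t$ for all $t\le k$, and $J$ satisfies all axioms of $T$ other than $\Desc_{k+1}$. Also, \eqref{eq:x} shows by induction on $j$ that a minimal tuple has $s'_j=s_j$ for all~$j$.

Write $D_t=D_t(J)$.

\begin{Cl}\label{cl:census}
Let $t\le k$, and assume $D_t\subseteq[0,a_t]$. If $\chi\in\sih i$ and $\vec p\in D_t$, then $s_t$ is not the least $s$ such that $N\vDash\chi(s,m,n_t,E_t(n_t^2),\vec p)$.
\end{Cl}
Suppose that it is. Add to $\vec p$ the parameters used in the definitions of its entries, the parameters used for those, and so on. Then $\vec p$ is still in $D_t$, so $\vec p\le E_t(n_t)$, and it is the only solution in $N$ of a parameter-free bounded formula~$\rho$. Let $\psi(v,n,b,\vec p)$ be the $\sih i$ formula
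\[\exists m',s\le b\,\bigl(\mu(m')\land\chi(s,m',n,b,\vec p)\land\kappa_t(m'n,s,v,b)\bigr).\]
Take $n=n_t$, $b=E_t(n_t^2)\ge E_t(Cmn_t)$, and $v<2^{mn_t}$. If $v\notin L_t$, then $\psi$ holds with $s=s_t$. If $v\in L_t$, then $L_t\smallsetminus\{v\}$ has only $s_t-1$ elements below $2^{mn_t}$, so $\psi$ fails. Since $m$ is nonstandard, this contradicts the axiom of $U$ that Lemma~\ref{lem:hard} provides for $(\rho,\psi)$. The claim is proved.

\begin{Cl}\label{cl:gap}
$D_t\subseteq[0,a_t]$ for all $t\le k$.
\end{Cl}
We use induction on $t$, the case $t=0$ being trivial. Let $t<k$, and let $y_0\in J$ be the least solution of $\eta(\vec p,y)$, where $\eta\in\sih i$ and $\vec p\in D_t$. We have $y_0\le b_k\le b_{t+1}\le E_t(n_t^2)$. If $y_0>a_{t+1}$, then by~\eqref{eq:window}, $s_t$ is the least $s$ such that
\[N\vDash\exists y\le E_t(n_t^2)\,\bigl(\eta(\vec p,y)\land y\le E_{t+1}(f_t(m,n_t,s+1))\bigr).\]
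This contradicts Claim~\ref{cl:census}. Hence $y_0\le a_{t+1}$, as required.

\begin{Cl}\label{cl:desc}
In $J$, the sentence $\Desc_{k+1}$ is dense over $D_k$.
\end{Cl}
Write $\Theta_{k+1}$ as $\exists w\,\xi(\vec x,w)$ with $\xi\in\pih{i-1}$, so that $\Desc_{k+1}$ is $\forall\vec x,w\,(\neg\xi\lor\Delta_{k+1})$. If the claim fails, there are $\zeta\in\sih i$ and $\vec p\in D_k$ such that $\zeta(\vec x,w,z,\vec p)$ has a solution in $J$, and $\vec x$ is minimal in each such solution. Choose $d\in\omega$ so that some solution is bounded by $E_k(dmn_k)$. This bound belongs to $J$, and it is below $E_k(n_k^2)$. Hence $s_k$ is the only $s$ such that
\[N\vDash\exists\vec x,w,z\le E_k(n_k^2)\,\bigl(\vec x,w,z\le E_k(dmn_k)\land\zeta(\vec x,w,z,\vec p)\land R_k(m,s,\vec x)\bigr).\]
This contradicts Claims \ref{cl:census} and~\ref{cl:gap}, and proves Claim~\ref{cl:desc}.

\medskip
Apply Lemma~\ref{lem:dense} to $J$ and $P=D_k$. The resulting model satisfies $\Min_k$, $\Desc_{k+1}$, and all $\forall\exists\sih i$ sentences true in~$J$. It is therefore a model of $S+T+\neg\gamma+\Min_k$.
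\end{proof}

\begin{Cor}\label{cor:answer}
Assume $H(i,c)$ for two nonconsecutive values of $c$, for example $c=1$ and $c=3$.
\begin{enumerate}
\item $S^i_2$ is not $\exists\forall\pih i$-conservative over $\pih i\indf$.
\item For some finite set $T$ of true $\forall\exists\sih i$ sentences, the subtheory $[T,\sih i\pindr]_2$ of $T+S^i_2$ is not even $\forall\sih0$-conservative over $T+\pih i\indr$.
\end{enumerate}
Thus both parts of \cite[Question~5.19]{ej} have negative answers, for $\mathit{IND}$ as well as for $\mathit{PIND}$.
\end{Cor}
\begin{proof}
Take $k=1$ in Theorem~\ref{thm:sep}, and use Theorem~\ref{thm:ej}(ii)--(iv) and $S^i_2\subseteq T^i_2$.
\end{proof}

\begin{Cor}\label{cor:strict}
Assume $H(i,c)$ for infinitely many~$c$. Then both hierarchies $\Min_k$ and $\Lmin_k$ are strictly increasing. For every $k$, there is a finite $T\subseteq\forall\exists\sih i$ such that $[T,\sih i\pindr]_{k+1}$ is not $\forall\sih0$-conservative over $[T,\sih i\indr]_k$.
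\end{Cor}
\begin{proof}
Combine Theorems \ref{thm:sep} and~\ref{thm:cons}(ii).
\end{proof}

In particular, the collapse of nested $\sih i$ rules over $\forall\sih i$ theories \cite[Thm.~5.10]{ej} then does not extend to $\forall\exists\sih i$ theories with any fixed nesting depth.

\subsection{Relativized separations}

We now add a predicate $\alpha$ to the language and allow it in all schemes and rules. Theorem~\ref{thm:ej} remains valid \cite[\S7.2]{ej}, and so do the proofs in Sections \ref{sec:min} and~\ref{sec:cons}. We need an oracle satisfying our hypotheses.

By a \emph{$\Sigma_i$-circuit} we mean an unbounded fan-in circuit with $i+1$ alternating layers of $\lor$ and $\land$, with $\lor$ on top and literals as inputs. Acceptance of a fixed input by a $\Sigma_i$ oracle machine in time $t$ is computed from the oracle bits by a $\Sigma_i$-circuit of size $2^{O(t)}$, by the standard translation of~\cite{fss}. The next theorem is the depth-$(i+1)$ case of \cite[Thm.~7]{rst}, with the formula of \cite[\S6]{rst} negated if its top gate is~$\land$.

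\begin{Thm}[Rossman, Servedio, Tan]\label{thm:rst}
There is $\delta>0$ such that for all large $m$, there is a read-once $\Sigma_i$-circuit $F_m$ with the following properties. It has $2^{\Theta(m)}$ variables, its fan-ins depend only on the layer, and its bottom fan-in is~$m$. For every $\Sigma_i$-circuit $Q$ of size at most $2^{2^{\delta m}}$, a uniformly random input satisfies $\Pr[\neg Q=F_m]\le\frac12+2^{-\delta m}$.
\end{Thm}

Put $\varepsilon=2^{-\delta m}$. Taking constant $Q$ shows that both values of $F_m$ have probability at least $\frac12-\varepsilon$. For any $Q$ as in the theorem, we get
$(\tfrac12-\varepsilon)(\Pr[Q\mid\neg F_m]+1-\Pr[Q\mid F_m])\le\tfrac12+\varepsilon$.
Thus for large~$m$,
\begin{equation}\label{eq:rst}
\Pr[Q\mid\neg F_m]\le\Pr[Q\mid F_m]+5\varepsilon.
\end{equation}

\begin{Lem}\label{lem:oracle}
There is an oracle $G$ relative to which $H(i,c)$ holds for all $i,c\ge1$, even with $e_{c+1}(n)^2$ in place of $e_{c+1}(n)$.
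\end{Lem}
\begin{proof}
One part of $G$ is a table of the fan-ins of the circuits $F_m$ for all~$i$. The other bits are independent and uniformly random. For each $i,c,v$, reserve a separate block of these bits, indexed by the variables of $F_m$ for $m=e_c(2|v|)$. Let $L_{i,c}$ be the set of those $v$ whose block satisfies $F_m$, ignoring the finitely many $v$ for which $m$ is too small. It is accepted in $\Sigma_i$-time $m^{O(1)}\le e_c(O(|v|))$ with oracle~$G$.

Fix a $\Sigma_i$ oracle machine with running time $O(e_{c+1}(n)^2)$, and a large~$n$. There are $q=2^{n-1}$ inputs of length~$n$. Let $s$ be the number of them in $L_{i,c}$. Let $Q_r$ be the event that the machine accepts at least $q-r$ of them. Then $Q_{r-1}$ implies $Q_r$, and $Q_{-1}$ is impossible. Each $Q_r$ can be verified in $\Sigma_i$-time $2^{O(e_c(n))}=2^{o(m)}$, so it has a $\Sigma_i$-circuit of size at most $2^{2^{\delta m}}$.

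Put $p(r,u)=\Pr[Q_r\mid s=u]$. Given an oracle distributed according to the condition $s=u<q$, choose at random one of its $q-u$ blocks of this length that falsify $F_m$, and resample it subject to~$F_m$. The result is distributed according to the condition $s=u+1$. Fixing the choice of the block and all bits outside it, and applying~\eqref{eq:rst}, we obtain $p(r,u)\le p(r,u+1)+5\varepsilon$. Hence
\[\sum_{u=0}^q\Pr[Q_u\land\neg Q_{u-1}\mid s=u]
=p(q,q)+\sum_{u<q}\bigl(p(u,u)-p(u,u+1)\bigr)\le1+5q\varepsilon\le2.\]
The variable $s$ is binomial with success probability $\frac12\pm\varepsilon$, so $\Pr[s=u]=O(q^{-1/2})$ for all~$u$. If the machine accepts exactly the complement of $L_{i,c}$ at length $n$, then $Q_s\land\neg Q_{s-1}$ holds. This therefore has probability $O(2^{-n/2})$. By the Borel--Cantelli lemma, almost surely it happens for only finitely many~$n$. There are only countably many choices of $i$, $c$, and the machine.
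\end{proof}

\begin{Thm}\label{thm:rel}
For all $i\ge1$ and $k\ge0$, the scheme $\Lmin_{k+1}(\alpha)$ is not provable from $\Min_k(\alpha)$, even together with all $\forall\sih i(\alpha)$ consequences of $T_2(\alpha)$. The conclusions of Corollaries \ref{cor:answer} and~\ref{cor:strict} hold unconditionally for the relativized theories, with truth referring to $\p{\stm,G}$.
\end{Thm}
\begin{proof}
Repeat Section~\ref{sec:unrel} with $\p{\stm,G}$ as the standard model. The machine in Lemma~\ref{lem:hard} now uses the oracle, but $d$ is computed from $\rho$, $\psi$, and the constant $\ell_0$ without it. Hence $U$ is still r.e., and $\pi$ can be chosen as before, without~$\alpha$. Nothing else changes.
\end{proof}

\subsection{The role of the hypothesis}

Our hypothesis involves iterated exponential time, and it asks for hardness at almost all lengths. We give a reason for each feature. The assumption of the next result is a provable collapse of the triple-exponential alternation hierarchy: if $r$ has $n$ bits, then $e_3(r)$ has length $e_3(n+O(1))$.

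\begin{Prop}\label{prop:collapse}
Suppose that for each bounded $\varphi(b)$ there is $\psi(b)\in\sih i$ such that $\pih i\ppindf$ proves $\varphi(b)\leftrightarrow\psi(b)$ for all $b$ of the form $e_3(r)$. Then $\pih i\ppindf$ proves $\LLmin_k$ for all $k$, so the corresponding case of \cite[Question~5.19]{ej} has a positive answer.
\end{Prop}
\begin{proof}
Work in $\pih i\ppindf$ with a $k$-chain satisfying all $\Ext_j$. Call $x_0,\dots,x_{j-1}$ \emph{optimal} if it satisfies $\Theta_j$, and there are no $l<j$ and $z_0,\dots,z_l$ satisfying $\Theta_{l+1}$ such that $z_h\preceq x_h$ for $h<l$ and $z_l\prec x_l$. This is a bounded condition, and it implies minimality. The empty tuple is optimal.

Assume that an optimal $j$-tuple exists, where $j<k$. Let $\varphi(b)$ say that some optimal $j$-tuple extends to a solution of $\Theta_{j+1}$ with all entries below~$b$. The numbers $e_3(r)$ are cofinal, since $e_3(r+1)\le e_3(r)\#e_3(r)$. So one of them satisfies $\varphi$, and hence the corresponding~$\psi$.

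Consider the $\sih i$-definable set of tuples $(b,x_0,\dots,x_j)$ such that $b$ has the form $e_3(r)$, $\psi(b)$ holds, $\vec x<b$, and $\Theta_{j+1}(\vec x)$ holds. Code them so that for fixed $b$, lexicographically $\prec$-smaller tuples get $\prec$-smaller codes, as in \cite[Lemma~5.8]{ej}. For $\mathit{IND}$, use $\p{b,\sum_lx_lb^{j-l}}$. For $\mathit{PIND}$, pad $2\p{b,\vec x}+1$ with trailing zeros to length $q(|b|)+\sum_l|x_l|\,|b|^{j-l}$, where $q$ is a large enough polynomial.

Take $(b,\vec x)$ with a $\prec$-minimal code. Comparing $\vec x$ with a witness for $\varphi(b)$ shows that its first $j$ entries equal those of an optimal tuple (respectively, have the same lengths). So they form an optimal tuple. A violation of optimality with $l=j$ would be a tuple below $b$ with a smaller code. Hence $\vec x$ is an optimal $(j+1)$-tuple.
\end{proof}

Next, ``io-'' cannot be removed from the hypothesis of Theorem~\ref{thm:sep} by a proof that relativizes. Nor can the hypothesis be replaced by the noncollapse of the polynomial hierarchy. The argument rests on the familiar fact that sparse oracles are of little help in collapsing hierarchies (cf.~\cite{bbs}).

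\begin{Prop}\label{prop:io}
There are an oracle $A$ and an r.e.\ set $S$ of $\forall\sih i(\alpha)$ sentences true in $\p{\stm,A}$ such that $S\vdash\Min_k(\alpha)$ for all $k$, although
$\Sigma_j\TIME^A(e_c(O(n)))\nsubseteq\Pi_j\TIME^A(e_{c+1}(n))$ for all $j,c\ge1$.
\end{Prop}
\begin{proof}
List the $\sih i(\alpha)$ formulas in one variable as $\eta_u(x)$, $u\in\omega$. By inserting repetitions, arrange that $\eta_u(x)$ can be evaluated in time elementary in $u$ and $x$, with queries of length at most $(|x|+2)^u$. Put $d(u)=e_{u^2}(1)$, and define terms
\[\tau_u(x)=(2\p{u,x}+1)\,2^{(|x|+2)^{d(u)}}+1.\]
With $G$ from Lemma~\ref{lem:oracle}, let
\[A=\{2v:v\in G\}\cup\{\tau_u(x):x\text{ is the least solution of $\eta_u$ in }\p{\stm,A}\}.\]
This is a valid recursion on length, and $A$ is decidable in elementary time relative to~$G$. Let $S$ consist of the universal closures of
\[\eta_u(x)\to\exists z\le x\,\alpha(\tau_u(z)),\qquad\alpha(\tau_u(x))\to\eta_u(x),\qquad\alpha(\tau_u(x))\land z<x\to\neg\eta_u(z).\]
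Let $M\vDash S$. Then $M\vDash\Min_1(\alpha)$, and each element of $D_1(M)$ is defined by an atomic formula. If $\vec p\in D_1(M)$ and a $\sih i(\alpha)$ formula $\eta(\vec p,y)$ has a solution, we can therefore minimize $\p{\vec p,y}$ without parameters. So over the closure of $D_1(M)$ under terms, each nonempty $\sih i(\alpha)$-definable set has a least element, which again lies in this closure. It follows that $M\vDash\Min_k(\alpha)$ for all~$k$.

The set $A$ has at most $\sqrt h+1$ odd elements of length at most $e_h(1)$. Hence for each $g$, there are infinitely many $h$ such that it has no odd element with length in $[e_h(1),e_{h+g}(1)]$. Consequently, for each $c$ and infinitely many $n$, the first $n$ steps of the increasing enumeration of $A$ from $G$ reveal all odd elements of $A$ of length at most $e_{c+2}(n)$. A $\Pi_j$ machine for $L_{j,c}$ with oracle $A$ and time $O(e_{c+1}(n))$ would thus give one with oracle $G$ and time $O(e_{c+1}(n)^2)$ that is correct at all these lengths. This contradicts Lemma~\ref{lem:oracle}.
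\end{proof}

\section{Conclusion}\label{sec:concl}

Conservation over the $\pih i$ rules survives the addition of monotone unbounded axioms. Over arbitrary $\forall\exists\sih i$ axioms it survives one application of the $\sih i$ rule. In the relativized setting, or under our hypotheses, it does not survive two, and the $\exists\forall\pih i$-fragments of $S^i_2$ and $T^i_2$ split into infinitely many distinct levels.

The unrelativized separations remain conditional. Propositions \ref{prop:collapse} and~\ref{prop:io} limit how far the hypothesis can be weakened by the present methods, but they do not exclude a proof from the noncollapse of the polynomial hierarchy that uses specific properties of~$\btc$. We also do not know whether Theorem~\ref{thm:cons}(ii) holds for $\mathit{PIND}$ and $\Lmin_k$ when $k\ge2$, since Lemma~\ref{lem:least} relies on the uniqueness of minimal tuples.

\end{document}
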